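\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\er}{\eta_{\mathrm r}}
\newcommand{\ec}{\eta_{\mathrm c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\hX}{\widehat X}
\newcommand{\hH}{\widehat H}
\newcommand{\tX}{\widetilde X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}

\title[Random matrices with independent strips]{Random matrices with independent strips: a necessary and sufficient condition for Gaussian replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

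\begin{document}

\begin{abstract}
Hermitian matrices whose block rows (strips) above the diagonal are independent were studied by El Karoui and Wu as a model for the graph connection Laplacian of pure noise. They showed that the strips can be replaced by Gaussian ones without changing the limiting spectral distribution, provided the strips have fixed height and all their quadratic forms concentrate. We give a necessary and sufficient condition for this replacement, under a variance bound and a Feller-type assumption on the covariances. It is a Lindeberg condition on the blocks of $XM(z)X^*$, where $X$ is the matrix of strips and $M(z)$ solves the Dyson equation. Only second moments are needed, a bounded mean is allowed, and in the usual scaling the strips of an $N\times N$ matrix may have any height $o(N)$. Examples show that neither standing assumption can be removed.
\end{abstract}

\maketitle

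\section{Introduction}

The graph connection Laplacian is built from a block matrix that records how each pair of data points is best aligned. To interpret its spectrum, one needs to know what that spectrum is when the data are noise. For this purpose El Karoui and Wu \cite{EKW} studied symmetric matrices whose strips above the diagonal are independent, with dependence allowed inside each strip. Their main theorem \cite[Theorem 3.1]{EKW} gives a sufficient condition for the limiting spectral distribution (LSD) to be that of a Gaussian matrix with matching covariances. In this paper we determine when that conclusion holds.

\subsection{Strip matrices: terminology and notations}
Split $\{1,\dots,N\}$ into $n$ blocks of sizes $d_1,\dots,d_n$, let $d=\max_j d_j$, and let $P_1,\dots,P_n$ be the corresponding coordinate projections. A \emph{strip matrix} is a square integrable, complex $N\times N$ random matrix $X$ whose strips $X_j=P_jX$ are independent and centered. For a deterministic Hermitian matrix $A$ we compare
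\[
H=A+X+X^*\qquad\text{and}\qquad \hH=A+\hX+\hX^* .
\]
Here $\hX$ is the centered Gaussian matrix whose real and imaginary parts have the same joint covariance as those of $X$. The model of \cite{EKW} is the case where $A=0$, the heights are equal and fixed, and $X$ is real and strictly block upper triangular. We absorb the normalization $N^{-1/2}$ in $X$.

\subsection{Motivation: how much concentration is needed?}
The hypothesis of \cite{EKW}, called Assumption B1 there, asks that $X_j(\Gamma-z)^{-1}X_j^*$ be close to its mean for \emph{every} real symmetric $\Gamma$. The corresponding hypothesis for sample covariance matrices appears in Bai and Zhou \cite{BZ} and Yaskov \cite{Y14}, and it underlies recent refinements such as \cite{Lou,MM}. For symmetric matrices with independent rows below the diagonal, Merlev\`ede and Peligrad \cite{MP} obtain Gaussian replacement from mixingale conditions along each row. Martingale conditions are treated in \cite{GNT}. All these conditions are sufficient ones. The universality theory for independent sums \cite{BvH} needs small summands, whereas a strip has norm of order one.

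Converses are known in more special situations. For independent entries and a semicircular limit, see Chin \cite{Chin} and the work of Girko discussed there. Closest to our question is Yaskov's work on i.i.d.\ isotropic samples. He characterizes the Marchenko--Pastur law through quadratic forms in the resolvent of the random matrix itself \cite{Y16}. He also shows that concentration of all quadratic forms is equivalent to the Marchenko--Pastur law for all projections of the data \cite{Y15}; see also \cite{Xie}. For a given matrix such concentration is not necessary, by an example of Adamczak recalled in \cite{Y15}.

\subsection{Our contribution -- a Lindeberg--Feller theorem for strips}
Theorem \ref{thm:main} says that $H$ and $\hH$ have asymptotically the same spectral distribution if and only if the blocks of
\[
XM(z)X^*-\E[XM(z)X^*]
\]
have, in total and on average, $o(N)$ singular values above any fixed level. The matrix $M(z)$ is deterministic and is computed from $A$ and the covariances. Thus for each $z$ one test matrix replaces the supremum over $\Gamma$, and the condition becomes necessary. The covariance may change from strip to strip, and the heights may grow. Growing heights produce an obstruction to universality that does not exist for fixed heights (Section \ref{sec:flip}).

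We deduce a criterion for the semicircle law. When all moments are bounded, that law is decided by the moments of orders $4$, $6$ and $8$ (Corollary \ref{cor:sc}). We also recover the asymptotic statement of \cite[Theorem 3.1]{EKW} in full, and extend it to growing heights (Corollary \ref{cor:uniform}).

For sufficiency, we show that $X_jH^kX_j^*$, with the $j$-th strip removed from $H$, concentrates because of the randomness of the \emph{other} strips. For necessity, we show that the first non-concentrated form of this kind strictly increases an even moment of $H$. This plays the role that strict concavity plays in \cite{Y15,Y16}.

Our results are asymptotic and give no rate. They do not cover the class averaging matrix of \cite{EKW}, whose strips are dependent.

\subsection{Organization of the paper}
Section \ref{sec:theory} states the main theorem. Section \ref{sec:tame} proves it when all moments are bounded, and Section \ref{sec:trunc} removes that restriction. Section \ref{sec:appl} contains applications and examples. Two matrix inequalities are in the Appendix.

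\medskip\noindent\textbf{Notations.}
Everything depends on $N$, and limits are taken as $N\to\infty$. We write $\tau=N^{-1}\Tr$ and $m_H(z)=\tau(H-z)^{-1}$ for $z\in\CC^+$. The operator norm is $\|B\|$, and $\|B\|_p=(\E\tau|B|^p)^{1/p}$. The block diagonal part $\Delta(B)=\sum_jP_jBP_j$ is a contraction for these norms. The number of singular values of $B$ larger than $\eps$ is $\nu_\eps(B)$. The matrices $X',X''$ are independent copies of $X$. The symbols $\E'$, $\E''$ and $\E_j$ denote integration over $X'$, $X''$ and $X_j$ alone.

\section{Theory}\label{sec:theory}

For deterministic $B$ put
\[
\er(B)=\E XBX^*,\qquad \ec(B)=\E X^*BX,\qquad \eta=\er+\ec,\qquad \Sigma_j=\ec(P_j)=\E X_j^*X_j .
\]
These maps act pointwise on random matrices. Since the strips are independent and centered, $\er(B)$ is block diagonal and $\ec(B)=\ec(\Delta(B))$.

\medskip\noindent\textbf{Assumption V.} There is a constant $\sigma>0$ with $\|A\|\le\sigma$ and $\|\eta(I)\|\le\sigma^2$.

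\medskip\noindent\textbf{Assumption F.} We have $\displaystyle\delta:=\sup_{\|U\|\le1}\sum_j\|\eta(UP_jU^*)\|_2^2\to0$, where $U$ is deterministic.

\medskip\noindent\emph{About Assumption V.}
In the triangular model $\eta(I)=\E(H-A)^2$, so this is the usual variance bound. The maps $\er$ and $\ec$ are completely positive and adjoint to each other. By interpolation, both have norm at most $\sigma^2$ for every $\|\cdot\|_p$.

\medskip\noindent\emph{About Assumption F.}
Like Feller's condition, it concerns covariances only. Let $\sigma_*^2$ be the supremum of $\E|u^*Xv|^2$ over unit vectors. Then $\|\eta(UP_jU^*)\|\le2d\sigma_*^2$, so $\delta\le2\sigma^2d\sigma_*^2$ under Assumption V. In the usual scaling $\sigma_*^2=O(1/N)$, Assumption F therefore holds whenever $d=o(N)$. We also have
\begin{equation}\label{eq:Fd}
\sum_j\tau\Sigma_j^2\le\delta\le2d(d+1)\sum_j\tau\Sigma_j^2 .
\end{equation}
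For the first inequality take $U=I$. For the second, let $v$ be a column of $U$. Then $\ec(vv^*)\le\sum_i|P_iv|^2\Sigma_i$, and the $i$-th block of $\er(vv^*)$ has trace $v^*\Sigma_iv$. Hence $\Tr\ec(vv^*)^2\le\sum_i|P_iv|^2\Tr\Sigma_i^2$ and $\Tr\er(vv^*)^2\le\sum_iv^*\Sigma_i^2v$. It remains to sum over $v$. We check in Section \ref{sec:B1} that the hypotheses of \cite{EKW} imply Assumption F.

\medskip
By \cite{HRS} and \cite[Proposition 2.1]{AEK}, the Dyson equation
\[
M(z)=\big(A-z-\eta(M(z))\big)^{-1},\qquad z\in\CC^+,
\]
has a unique solution with positive imaginary part. Moreover $M(z)=\int(x-z)^{-1}\mu(dx)$, where $\mu$ is a positive matrix-valued measure of mass $I$, supported in $[-3\sigma,3\sigma]$. Expanding at infinity shows that its moments $M_k$ satisfy
\begin{equation}\label{eq:rec}
M_0=I,\qquad M_{k+1}=AM_k+\sum_{a+b=k-1}\eta(M_a)M_b .
\end{equation}
For deterministic $B$ define
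\[
\Theta(B)=XBX^*-\er(B),\qquad \ell_\eps(B)=\frac1N\sum_{i,j=1}^n\E\,\nu_\eps\big(P_i\Theta(B)P_j\big).
\]

\begin{theorem}\label{thm:main}
Let $X$ be a strip matrix, and suppose that Assumptions V and F hold. The following are equivalent.
\begin{enumerate}
\item[(a)] $\E m_H(z)-\E m_{\hH}(z)\to0$ for every $z\in\CC^+$.
\item[(b)] $\E m_H(z)-\tau M(z)\to0$ for every $z\in\CC^+$.
\item[(c)] $\ell_\eps(M(z))\to0$ for every $z\in\CC^+$ and every $\eps>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
By \cite[Theorem 2.1]{EKW}, the probability that $|m_H(z)-\E m_H(z)|>t$ is at most $C\exp(-cNt^2(\im z)^2/d)$. So the expectations in (a) and (b) can be removed, with convergence in probability if $d=o(N)$ and almost surely if $d=o(N/\log N)$.
\end{remark}

\section{Characterizing the limit: the case of bounded moments}\label{sec:tame}

Call a random matrix $B$ \emph{tame} if $\sup_N\|B\|_p<\infty$ for every finite $p$, and \emph{negligible} if $\|B\|_p\to0$ for every finite $p$. We write $B\approx C$ if $B-C$ is negligible. By H\"older's inequality, a product of tame matrices is tame, and it is negligible if one factor is. A tame matrix with $\|B\|_1\to0$ is negligible. In this section $X$ is a tame strip matrix and Assumptions V and F hold.

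We use the seminorms
\[
[B]=\Big(\sum_{i,j}\|P_iBP_j\|_4^4\Big)^{1/4},\qquad \Lambda(B)=[X'BX'^*-\er(B)],
\]
the second for $B$ independent of $X'$. Since
\begin{equation}\label{eq:pinch}
\sum_i\|P_iB\|_4^4=\|\Delta(BB^*)\|_2^2\le\|B\|_4^4,
\end{equation}
we have $[B]\le\|B\|_4$. Both seminorms thus tend to $0$ on negligible matrices.

We will often multiply tame matrices and projections $P_i,P_j,\dots$, sum over some of the indices, and take the norm $(\sum\|\cdot\|_p^p)^{1/p}$ over the others. Lemma \ref{lem:proj} bounds the result by a product of norms of the tame factors. This gives two rules.
\begin{enumerate}
\item[(R1)] The sum over all indices is tame. Changing a factor by a negligible matrix changes the norm by $o(1)$.
\item[(R2)] Replacing a factor $B$ by $B\one(|B|\le K)$ changes the norm by $O(1/K)$, uniformly in $N$. So in proving that the norm tends to $0$ we may assume $\|B\|\le1$, if we use nothing about $B$ except independence from other variables.
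\end{enumerate}
By Jensen's inequality the rules also apply after conditional expectation, in particular to expressions containing $\er$ or $\ec$.

\begin{lemma}\label{lem:F}
Let $B$ and $C$ be tame.
\begin{enumerate}
\item[(i)] For $\phi\in\{\er,\ec,\eta\}$ we have $\sum_j\|\phi(BP_jC)\|_2^2\to0$.
\item[(ii)] If $BP_j$ is independent of $X_j$ for each $j$, then $\Delta(XB)\approx0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we may take $C=B^*$ by polarization, and $\|B\|\le1$ by (R2). The sum is then at most $\delta$. For (ii), by \eqref{eq:Fd} and Lemma \ref{lem:proj},
\[
\|\Delta(XB)\|_2^2=\sum_j\E\tau(\Sigma_jBP_jB^*)\le\delta^{1/2}\Big(\sum_j\|BP_jB^*\|_2^2\Big)^{1/2}\to0.\qedhere
\]
\end{proof}

\subsection{Removing one strip}
Let $H_j=H-X_j-X_j^*$, which is independent of $X_j$. Define
\[
U_a=\sum_jH_j^aP_j,\qquad V_a=\sum_jH_j^aX_j^*,
\]
and the block diagonal matrices
\begin{gather*}
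D_a=\sum_jP_jH_j^aP_j,\qquad S_a=\sum_jX_jH_j^aP_j,\qquad Q_a=\sum_jX_jH_j^aX_j^*,\\
\bar Q_a=\sum_j\E_j(X_jH_j^aX_j^*),\qquad Q_a^\circ=Q_a-\bar Q_a .
\end{gather*}
All are tame by (R1), because $H_j=H-P_jX-X^*P_j$. Lemma \ref{lem:F}(ii) gives $S_a=\Delta(XU_a)\approx0$.

Expand $H^m=(H_j+X_j+X_j^*)^m$ into words. In a word other than $H_j^m$, write each $X_j$ as $P_j\cdot X_j$ and each $X_j^*$ as $X_j^*\cdot P_j$, and cut at the dots. The first piece is $U_aP_j$ or $V_aP_j$, and the last is $P_jU_b^*$ or $P_jV_b^*$. Every other piece is the $j$-th block of one of the following: $Q_c$, between $X_j$ and $X_j^*$; $D_c$, between $X_j^*$ and $X_j$; $S_c$ or $S_c^*$, between two equal letters. Therefore
\begin{equation}\label{eq:exp}
H^m-H_j^m=\sum_wL_wT_wP_j\widetilde L_w^* .
\end{equation}
The sum is finite, and its factors other than $P_j$ do not depend on $j$. Each of $L_w,\widetilde L_w$ is some $U_a$ or $V_a$ with $a<m$. The matrix $T_w$ is a possibly empty product of matrices $Q_c,D_c,S_c,S_c^*$ with $c\le m-2$. Let $\bar T_w$ be obtained from it by changing each $Q_c$ to $\bar Q_c$ and each $S_c,S_c^*$ to $0$. Then $\bar T_wP_j$ does not depend on $X_j$.

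Suppose that $Q_c^\circ\approx0$ for $c\le m-2$, so that $T_w\approx\bar T_w$. By \eqref{eq:exp}, $X'H^mX'^*$ is then the sum of a matrix that does not depend on $X_j$ and of a finite list of terms, the same for all $j$, of three types:
\begin{enumerate}
\item[(T0)] $BP_jC$, with $B$ negligible and $C$ tame;
\item[(T1)] $X'V_aP_jC$ or its adjoint, where $a<m$, $C$ is a tame function of $(X,X')$, and $P_jC$ does not depend on $X_j$;
\item[(T2)] $X'V_a\bar T_wP_jV_b^*X'^*$, with $a+b\le m-2$.
\end{enumerate}

\begin{lemma}\label{lem:loo}
For each $a\ge0$ and each finite $p\ge1$,
\begin{align}
\|\Delta(X'H^aX'^*)-\er(H^a)\|_p&=\|Q_a^\circ\|_p+o(1),\label{eq:diag}\\
\Lambda(H^a)^4&=\|Q_a^\circ\|_4^4+[X'V_a]^4+o(1).\label{eq:split}
\end{align}
Moreover, if $C$ is as in \textup{(T1)} and $R_j^{\alpha\beta}=P_\alpha X'V_aP_jCP_\beta$, then
\begin{equation}\label{eq:condvar}
\sum_{\alpha,\beta}\Big\|\sum_j\E_j\big(R_j^{\alpha\beta}R_j^{\alpha\beta*}\big)\Big\|_2^2\to0 .
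\end{equation}
\end{lemma}

\begin{proof}
Let $V_a'=\sum_jH_j^aX_j'^*$, and define $V_a''$ likewise. By \eqref{eq:exp} and Lemma \ref{lem:F}(ii),
\[
H^aX'^*-V_a'=\sum_wL_wT_w\Delta(\widetilde L_w^*X'^*)\approx0 .
\]
Hence $X'H^aX'^*\approx X'V_a'$. Applying $\E'$ gives $\er(H^a)\approx\bar Q_a$. The $(j,j)$ block of $X'V_a'-\bar Q_a$ has the law of that of $Q_a^\circ$. For $i\ne j$, its $(i,j)$ block has the law of that of $X'V_a$. Since $\Delta(X'V_a)\approx0$, we get \eqref{eq:diag} and \eqref{eq:split}.

Because $P_jC$ does not depend on $X_j$, the inner sum in \eqref{eq:condvar} equals
\[
\E''\big(P_\alpha X'V_a''\,\Delta(CP_\beta C^*)\,V_a''^*X'^*P_\alpha\big).
\]
By (R1) we may replace $V_a''$ by $H^aX''^*$. This gives $P_\alpha B\,\ec(CP_\beta C^*)B^*P_\alpha$ with $B=X'H^a$. By (R2) we may take $\|B\|\le1$. The sum over $\alpha,\beta$ is then at most $\sum_\beta\|\ec(CP_\beta C^*)\|_2^2$, which tends to $0$ by Lemma \ref{lem:F}(i).
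\end{proof}

\subsection{Gaussian strips}

\begin{lemma}\label{lem:gauss}
Under Assumptions V and F, the matrix $\hX$ is tame and $\E\hH^k\approx M_k$ for all $k$. If $B$ is tame and independent of $\hX$, then $[\hX B]\to0$ and $\Delta(\hX B\hX^*)\approx\er(B)$.
\end{lemma}

\begin{proof}
Tameness follows from \eqref{eq:khin}, so the preceding lemmas apply to $\hX$.

For $[\hX B]$, we may assume by (R2) and conditioning that $B$ is a deterministic contraction. Applying \eqref{eq:khin} to each block gives
\[
[\hX B]^4\le c\sum_{i,j}\big(\|P_i\er(BP_jB^*)\|_2^2+\|P_jB^*\Sigma_iBP_j\|_2^2\big)\le2c\delta .
\]

The matrices $(\hX\pm\hX')/\sqrt2$ are independent copies of $\hX$, and their quadratic forms in $B$ differ by $\hX B\hX'^*+\hX'B\hX^*$. So for deterministic $B$,
\begin{equation}\label{eq:gq}
\|\hX_jB\hX_j^*-P_j\er(B)\|_2^2\le2\|\hX_jB\hX_j'^*\|_2^2=2\tau(\Sigma_jB\Sigma_jB^*).
\end{equation}
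Conditioning on $B$, summing over $j$ and using Lemma \ref{lem:F}(ii) gives $\Delta(\hX B\hX^*)\approx\er(B)$.

Finally let $W'=\hX'+\hX'^*$. Gaussian integration by parts gives
\[
\E\hH^{k+1}=A\,\E\hH^k+\sum_{a+b=k-1}\E\big(W'\hH^aW'\hH^b\big).
\]
We have $\E'(\hX'\hH^a\hX')=\E'(\Delta(\hX'\hH^a)\hX')\approx0$, so $\E'(W'\hH^aW')\approx\eta(\hH^a)$. By the Efron--Stein inequality, \eqref{eq:exp} and Lemma \ref{lem:F}(i),
\[
\|\eta(\hH^a)-\eta(\E\hH^a)\|_2^2\le\sum_j\|\eta(\hH^a-\hH_j^a)\|_2^2\to0 .
\]
Thus the matrices $\E\hH^k$ satisfy \eqref{eq:rec} up to negligible errors, and we conclude by induction.
\end{proof}

\subsection{Replacing strips at random}
We use Bernoulli interpolation, as in Knowles and Yin \cite{KY}. Take $X$ and $\hX$ independent, and let $\theta_j$ be independent Bernoulli$(t)$ variables, independent of both. Put $X_j^t=\theta_jX_j+(1-\theta_j)\hX_j$. Then $X^t$ is a strip matrix with the same covariances as $X$, and it is tame uniformly in $t$. We write $H(t)$, $\Lambda_t$ and $Q_c^\circ(t)$ for the objects built from it.

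Let $B$ be bounded and deterministic. In $\Lambda_t(B)^4$, the blocks that involve a Gaussian strip contribute $o(1)$, by Lemma \ref{lem:gauss}. Hence
\begin{equation}\label{eq:mix}
t^2\Lambda(B)^4\le\Lambda_t(B)^4\le\Lambda(B)^4+o(1).
\end{equation}

\begin{proposition}\label{prop:interp}
Suppose that $Q_c^\circ(t)\approx0$ for all $c<k$ and all $t\in(0,1)$.
\begin{enumerate}
\item[(i)] We have $\E H(t)^m\approx M_m$ for all $m\le k+1$ and $t\in[0,1]$.
\item[(ii)] For each $t\in(0,1)$,
\[
\frac{d}{dt}\E\tau H(t)^{2k+4}=\frac{k+2}{t}\,\|Q_k^\circ(t)\|_2^2+o(1).
\]
\item[(iii)] We have $\E\tau H^{2k+4}-\tau M_{2k+4}\to0$ if and only if $Q_k^\circ(t)\approx0$ for all $t\in(0,1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
A monomial of degree $m$ involves at most $m$ strips, so $\E H(t)^m$ is a polynomial in $t$ of degree at most $m$. Fix $t\in(0,1)$ and omit it from the notation in the first two steps. Put
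\[
\xi_j=\frac{\theta_j-t}{t(1-t)}=\frac1t-\frac{1-\theta_j}{t(1-t)},\qquad \Xi=\sum_j\xi_jP_j .
\]
The matrix $\Xi$ is bounded, and
\[
\frac{d}{dt}\E H^m=\sum_j\E\,\xi_j(H^m-H_j^m).
\]
Also $\E\xi_jg(X_j^t)=\E g(X_j)-\E g(\hX_j)$, which is $0$ if $g$ is a polynomial of degree at most two.

\smallskip\noindent$\bullet$ \textbf{Proof of (i).}
The matrix $L_w\bar T_wP_j\widetilde L_w^*$ has degree at most two in the $j$-th strip. So the derivative equals $\sum_w\E L_w(T_w-\bar T_w)\Xi\widetilde L_w^*$, which is negligible. This holds at each $t\in(0,1)$. Lagrange interpolation gives $\E H(t)^m\approx\E\hH^m\approx M_m$ for all $t\in[0,1]$.

\smallskip\noindent$\bullet$ \textbf{Proof of (ii).}
Take $m=2k+4$. Under the trace, the last piece of a word joins the first. Each word then contributes $\E\tau(\Xi T)$, where $T$ is a product of matrices $Q_c,D_c,S_c,S_c^*$. This is $o(1)$ if some $S_c$ or $S_c^*$ occurs. Otherwise $X_j$ and $X_j^*$ alternate cyclically, and we may take
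\[
T=Q_{c_1}D_{e_1}\cdots Q_{c_s}D_{e_s},\qquad 2s+\sum_uc_u+\sum_ue_u=2k+4 .
\]
Substitute $Q_c=\bar Q_c+Q_c^\circ$. A term with at most one factor $Q^\circ$ has a $j$-th block of degree at most two in the $j$-th strip, and contributes $0$. A term containing $Q_c^\circ$ with $c<k$ contributes $o(1)$. In any other term we must have $s=2$, $c_1=c_2=k$ and $e_1=e_2=0$. These come from the $k+2$ distinct rotations of the word $(X_jH_j^kX_j^*)^2$. As $D_0=I$, the derivative is $(k+2)\E\tau(\Xi(Q_k^\circ)^2)+o(1)$. Finally, \eqref{eq:gq} gives
\[
\sum_j\E(1-\theta_j)\tau\big(P_j(Q_k^\circ)^2\big)\le2\sum_j\E\tau(\Sigma_jH_j^k\Sigma_jH_j^k)=2\|\Delta(X'V_k)\|_2^2\to0 .
\]
So $\Xi$ may be replaced by $I/t$.

\smallskip\noindent$\bullet$ \textbf{Proof of (iii).}
The polynomials $\varphi_N(t)=\E\tau H(t)^{2k+4}$ have bounded degree and are uniformly bounded on $[0,1]$. They therefore form a relatively compact family, and by (ii) every limit point is nondecreasing. Hence $\varphi_N(1)-\varphi_N(0)\to0$ if and only if $\varphi_N'(t)\to0$ for every $t\in(0,1)$. We conclude by (ii) and Lemma \ref{lem:gauss}.
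\end{proof}

\subsection{Concentration due to the other strips}
The next proposition lets us replace the random test matrix $H^m$ by its mean.

\begin{proposition}\label{prop:key}
If $\Lambda(H^a)\to0$ for all $a<m$, then $\Lambda(H^m-\E H^m)\to0$.
\end{proposition}

\begin{proof}
By Jensen's inequality it suffices to show that $[X'(H^m-\E H^m)X'^*]\to0$. By \eqref{eq:split}, we have $Q_a^\circ\approx0$ and $[X'V_a]\to0$ for $a<m$. So the decomposition into terms of types (T0)--(T2) is available.

Expand $X'(H^m-\E H^m)X'^*$ in martingale differences for the filtration generated by $X',X_1,\dots,X_j$. A matrix that does not depend on $X_j$ contributes nothing to the $j$-th difference. Write each remaining term as $BP_jC$, and put $R_j^{\alpha\beta}=P_\alpha BP_jCP_\beta$. By Lemma \ref{lem:ros}, where $\cV$ is defined, it suffices to show for each term that
\[
J_1=\sum_{\alpha,\beta,j}\|R_j^{\alpha\beta}\|_4^4,\qquad J_2=\sum_{\alpha,\beta}\cV(R^{\alpha\beta})^2,\qquad J_3=\sum_{\alpha,\beta}\cV(R^{\alpha\beta*})^2
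\]
tend to $0$. For type (T0) this follows from (R1).

If $\|B\|\le1$, then \eqref{eq:pinch} gives $J_1\le[C]^4$, and
\[
J_2\le\sum_{\alpha,\beta}\|P_\alpha B\Delta(CP_\beta C^*)B^*P_\alpha\|_2^2\le\sum_\beta\|\Delta(CP_\beta C^*)\|_2^2=[C]^4 .
\]
By (R2), for tame $B$ and $C$ the condition $[C]\to0$ therefore implies $J_1,J_2\to0$. Taking adjoints, $[B]\to0$ implies $J_1,J_3\to0$.

For type (T2), the factor $\bar T_w$ commutes with $P_j$. Putting it in $B$ gives $[C]=[X'V_b]\to0$. Putting it in $C$ gives $[B]=[X'V_a]\to0$. So all three quantities tend to $0$.

For type (T1), we have $[B]=[X'V_a]\to0$, which handles $J_1$ and $J_3$. Equation \eqref{eq:condvar} handles $J_2$. The adjoint terms are symmetric.
\end{proof}

\subsection{Quadratic forms control the off-diagonal blocks}
For necessity we need to pass from the forms $Q_c$, which involve one strip, to pairs of strips.

\begin{proposition}\label{prop:conv}
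If $Q_c^\circ\approx0$ for all $c\le2l+2$, then $\Lambda(H^l)\to0$.
\end{proposition}

\begin{proof}
By \eqref{eq:split} we must show that $[X'V_l]\to0$. By induction we may assume $[X'V_a]\to0$ for $a<l$. Put $m=2l+2$ and $f=\Delta(X'H^mX'^*)-\er(H^m)$. Then $\|f\|_2\to0$ by \eqref{eq:diag}. Given $X'$, each component of the Hoeffding decomposition of $f$ involves at most $m$ strips of $X$. Hence
\[
\sum_j\|(1-\E_j)f\|_2^2\le m\|f\|_2^2\to0 .
\]
Also $\sum_j\|(1-\E_j)\er(H^m)\|_2^2\to0$, by \eqref{eq:exp} and Lemma \ref{lem:F}(i). Therefore
\begin{equation}\label{eq:infl}
\sum_{i,j}\|(1-\E_j)P_iX'H^mX'^*P_i\|_2^2\to0 .
\end{equation}

Insert the decomposition (T0)--(T2), and measure each term in the norm $(\sum_{i,j}\|\cdot\|_2^2)^{1/2}$. Terms of type (T0) tend to $0$ by (R1). For type (T1), in the notation of \eqref{eq:condvar},
\[
\sum_{i,j}\|R_j^{ii}\|_2^2\le\Big(\sum_i\Big\|\sum_j\E_j(R_j^{ii}R_j^{ii*})\Big\|_2^2\Big)^{1/2}\to0 .
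\]
For type (T2), H\"older's inequality gives $\sum_{i,j}\|P_iBP_jCP_i\|_2^2\le[B]^2[C]^2$. So the term tends to $0$ if $a<l$ or $b<l$. Since $a+b\le2l$, the only word left is $H_j^lX_j^*X_jH_j^l$. Its contribution is
\[
Y_{ij}=P_iX'V_lP_jV_l^*X'^*P_i .
\]
Thus \eqref{eq:infl} gives $\sum_{i,j}\|(1-\E_j)Y_{ij}\|_2^2\to0$. Equation \eqref{eq:condvar} with $C=I$ gives $\sum_{i,j}\|\E_jY_{ij}\|_2^2\to0$. Hence $[X'V_l]^4=\sum_{i,j}\|Y_{ij}\|_2^2\to0$.
\end{proof}

\subsection{Conclusion for tame matrices}

\begin{theorem}\label{thm:tame}
Let $X$ be a tame strip matrix, and suppose that Assumptions V and F hold.
\begin{enumerate}
\item[(i)] If $\Lambda(M_k)\to0$ for all $k$, then $\E H^k\approx M_k$ for all $k$.
\item[(ii)] If $\E\tau H^m-\tau M_m\to0$ for $m=4,6,\dots,4l+8$, then $\Lambda(M_l)\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We prove by induction on $m$ that $\Lambda_t(H(t)^m)\to0$ for all $t\in(0,1)$. Assume this for the smaller exponents. By \eqref{eq:split} and Proposition \ref{prop:interp}(i), $\E H(t)^m\approx M_m$ for all $t\in[0,1]$. Then Proposition \ref{prop:key} and \eqref{eq:mix} give
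\[
\Lambda_t(H(t)^m)\le\Lambda_t\big(H(t)^m-\E H(t)^m\big)+\Lambda_t(M_m)+o(1)\to0 .
\]
This completes the induction. The case $t=1$ of $\E H(t)^m\approx M_m$ is the claim.

(ii) Repeated use of Proposition \ref{prop:interp}(iii) gives $Q_c^\circ(t)\approx0$ for $c\le2l+2$ and $t\in(0,1)$. Take $t=1/2$. Proposition \ref{prop:conv} gives $\Lambda_t(H(t)^l)\to0$, so $\Lambda_t(\E H(t)^l)\to0$ by Jensen's inequality. By Proposition \ref{prop:interp}(i), $\E H(t)^l\approx M_l$. Now apply \eqref{eq:mix}.
\end{proof}

\section{Removing the moment assumptions}\label{sec:trunc}

Now $X$ is any strip matrix, and Assumptions V and F hold. Let $\cL$ be the set of bounded deterministic sequences $B$ such that $\ell_\eps(B)\to0$ for every $\eps>0$.

\begin{lemma}\label{lem:L}
The set $\cL$ is a linear space, closed among bounded sequences for the seminorm $\limsup\|\cdot\|_2$. Condition \textup{(c)} holds if and only if $M_k\in\cL$ for all $k$. If $X$ is tame, a bounded deterministic $B$ lies in $\cL$ if and only if $\Lambda(B)\to0$.
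\end{lemma}

\begin{proof}
We have $\nu_{\eps+\eps'}(Y+Z)\le\nu_\eps(Y)+\nu_{\eps'}(Z)$. Markov's inequality gives
\begin{equation}\label{eq:markov}
\frac1N\sum_{i,j}\E\nu_\eps(P_iYP_j)\le\frac{\|Y\|_1}{\eps}+\frac{\|Y-\Delta(Y)\|_2^2}{\eps^2}.
\end{equation}
For $Y=\Theta(B)$ we have $\|Y\|_1\le2\sigma^2\|B\|_2$ and
\[
\|Y-\Delta(Y)\|_2^2=\sum_{i\ne j}\tau(\Sigma_iB\Sigma_jB^*)\le\sigma^4\|B\|_2^2 .
\]
This proves the first claim.

The polynomials are dense in $C[-3\sigma,3\sigma]$. So is the span of the functions $(x-z)^{-1}$, $z\in\CC^+$, because a measure annihilating them has all moments zero. Since $\|\int g\,d\mu\|\le\sup|g|$, the second claim follows from the first.

For the last claim, $\ell_\eps(B)\le\eps^{-4}\Lambda(B)^4$. Conversely, put $s_p=\sum_{i,j}\|P_i\Theta(B)P_j\|_p^p$, which is bounded for $p\ge2$ by Lemma \ref{lem:proj}. Splitting the singular values at $\eps$ gives $\Lambda(B)^4=s_4\le\eps^2s_2+(\ell_\eps(B)s_8)^{1/2}$.
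\end{proof}

Recall that $Q_0=\sum_jX_jX_j^*$.

\begin{lemma}\label{lem:ui}
Each of \textup{(b)} and \textup{(c)} implies
\begin{equation}\label{eq:ui}
\E\tau\big(Q_0\one(Q_0>64\sigma^2)\big)\to0 .
\end{equation}
\end{lemma}

\begin{proof}
$\bullet$ \textbf{Assume (c).} Then $I=M_0\in\cL$. The matrix $Q_0-\E Q_0=\Delta(\Theta(I))$ is centered and bounded below by $-\sigma^2$. Hence
\[
\E\tau(Q_0-\sigma^2)_+\le\E\tau(Q_0-\E Q_0)_+=\E\tau(Q_0-\E Q_0)_-\le\eps+\sigma^2\ell_\eps(I).
\]
So the left side tends to $0$, which gives \eqref{eq:ui}.

\smallskip\noindent$\bullet$ \textbf{Assume (b).} By independence of the strips,
\[
|\E\tau X^2|\le\|\Delta(X)\|_2^2=\sum_j\tau(\Sigma_jP_j)\le\delta^{1/2}.
\]
Thus $\E\tau H^2-\tau M_2\to0$. Let $h(x)$ be the point of $[-3\sigma,3\sigma]$ nearest to $x$. As $h^2$ is bounded and continuous, (b) gives $\E\tau h(H)^2-\tau M_2\to0$. Therefore
\[
\|H-h(H)\|_2^2\le\E\tau\big(H^2-h(H)^2\big)\to0 .
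\]
Put $Y_j=\E(P_j(h(H)-A)\mid X_j)$, so that $\|Y_j\|\le4\sigma$. Since $\E(P_j(H-A)\mid X_j)=X_j+P_jX_j^*$,
\[
\sum_j\|X_j-Y_j\|_2^2\le2\|H-h(H)\|_2^2+2\|\Delta(X)\|_2^2\to0 .
\]
The Hoffman--Wielandt inequality for singular values gives $\E\tau(Q_0^{1/2}-4\sigma)_+^2\to0$, and \eqref{eq:ui} follows.
\end{proof}

\begin{lemma}\label{lem:trunc}
If \eqref{eq:ui} holds, there is a tame strip matrix $\tX$ satisfying Assumptions V and F with $\|X-\tX\|_2\to0$. It has the same space $\cL$ as $X$. Each of \textup{(b)} and \textup{(c)} holds for $\tX$ if and only if it holds for $X$.
\end{lemma}

\begin{proof}
Let $\Pi=\one(Q_0\le64\sigma^2)$ and $\tX=\Pi X-\E\Pi X$. The $j$-th block of $\Pi$ depends on $X_j$ alone, so $\tX$ is a strip matrix. By \eqref{eq:ui}, $\gamma:=\|X-\tX\|_2\to0$. We have $\E\tX\tX^*\le\E XX^*$ and $\E\tX^*\tX\le\E X^*X$, so Assumption V holds. The strip $\tX_j$ has norm at most $16\sigma$ and rank at most $d_j$. Hence $\sum_j\|\tX_j\|_p^p\le(16\sigma)^p$, and $\tX$ is tame by \eqref{eq:JX}.

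For deterministic contractions $B$ and $U$, the Cauchy--Schwarz inequality gives
\[
\|(\widetilde\eta-\eta)(B)\|_1\le4\sigma\gamma,\qquad \sum_j\|(\widetilde\eta-\eta)(UP_jU^*)\|_1\le4\sigma\gamma .
\]
The matrices in the sum have operator norm at most $2\sigma^2$, so Assumption F holds for $\tX$. The first bound and \eqref{eq:rec} give $\widetilde M_k\approx M_k$, hence $\tau\widetilde M(z)-\tau M(z)\to0$. Also $|\E m_H(z)-\E m_{\widetilde H}(z)|\le2\gamma/(\im z)^2$. So (b) is unchanged.

Finally, $Y=\Theta(B)-\widetilde\Theta(B)$ satisfies $\|Y\|_1\le4\sigma\gamma$. By independence of distinct strips, $\|Y-\Delta(Y)\|_2\le2\sigma\gamma$. By \eqref{eq:markov} the space $\cL$ is unchanged, and by Lemma \ref{lem:L} so is (c).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
The measures $\tau\mu$ are supported in a fixed compact interval. So for a tame matrix, the method of moments and uniform integrability show that (b) is equivalent to $\E\tau H^k-\tau M_k\to0$ for all $k$. By Lemma \ref{lem:gauss}, $\hH$ satisfies (b). Hence (a) and (b) are equivalent.

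If (b) or (c) holds, Lemmas \ref{lem:ui} and \ref{lem:trunc} allow us to assume that $X$ is tame. By Lemma \ref{lem:L}, (c) then says that $\Lambda(M_k)\to0$ for all $k$. Theorem \ref{thm:tame} shows that this is equivalent to (b).
\end{proof}

\section{Applications and examples}\label{sec:appl}

\subsection{The semicircle law}

\begin{corollary}\label{cor:sc}
Suppose that Assumptions V and F hold, that $A=0$, and that $\|\eta(I)-I\|_1\to0$. The expected spectral distribution of $H$ converges to the standard semicircle law if and only if
\[
\frac1N\sum_{i,j}\E\,\nu_\eps\big(X_iX_j^*-\E X_iX_j^*\big)\to0\qquad\text{for every }\eps>0 .
\]
If $X$ is tame, this holds if and only if $\E\tau H^4\to2$, $\E\tau H^6\to5$ and $\E\tau H^8\to14$.
\end{corollary}

\begin{proof}
By \eqref{eq:rec}, $M_k\approx c_kI$, where the $c_k$ are the semicircle moments. So (c) reduces to $I\in\cL$. The last statement follows from Theorem \ref{thm:tame}(ii) with $l=0$.
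\end{proof}

\subsection{Strips of bounded height}
For bounded heights, $M(z)$ is needed only in the diagonal blocks.

\begin{corollary}\label{cor:bd}
Suppose that Assumptions V and F hold and that $d$ is bounded. Then \textup{(a)} holds if and only if, for all $z\in\CC^+$ and $\eps>0$,
\begin{gather}
\frac1n\sum_j\mathbb P\big(\|X_jM(z)X_j^*-\E X_jM(z)X_j^*\|>\eps\big)\to0,\label{eq:c1}\\
\frac1n\sum_{i\ne j}\mathbb P\big(\|X_iX_j^*\|>\eps\big)\to0 .\label{eq:c2}
\end{gather}
\end{corollary}

\begin{proof}
These are the diagonal part of (c) and the off-diagonal part of the statement $I\in\cL$, so both are necessary. The arguments about $\cL$ in Section \ref{sec:trunc} apply to the two parts separately, and the diagonal part alone gives \eqref{eq:ui}. For sufficiency we may thus assume that $X$ is tame. By Lemma \ref{lem:F}(ii), the off-diagonal part of $B\in\cL$ then reads $[XBX'^*]\to0$. Let $x_u$ be the rows of $X$, and put $\mathcal T=\sum_u\E(x_u^*x_u)^{\otimes2}$. Up to constants depending on $d$, the quantity $N[XBX'^*]^4$ equals
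\[
\sum_{u,v}\E|x_uBx_v'^*|^4=\Tr\big(\mathcal TB^{\otimes2}\mathcal TB^{*\otimes2}\big)\le\|B\|^4\Tr\mathcal T^2 .
\]
Equality holds for $B=I$, so that case implies all the others.
\end{proof}

\begin{remark}\label{rem:marg}
Suppose that $d$ is bounded and that $\E|\sqrt N u^*Xv|^p\le C$ for some $p>2$ and all unit vectors $u,v$. Rows $x,y$ from different strips then satisfy $\E|xy^*|^p\le C^2N^{-p/2}$, so \eqref{eq:c2} holds. In the setting of Corollary \ref{cor:sc}, the semicircle law is then equivalent to concentration, on average over $j$, of the Gram matrices $X_jX_j^*$. In the notation of \cite{EKW}, only $\Gamma=0$ has to be checked.
\end{remark}

\subsection{On Assumption B1}\label{sec:B1}
No bound on $\|\ec(I)\|$ is assumed in \cite{EKW}. When all quadratic forms concentrate, we do not need one either.

\begin{corollary}\label{cor:uniform}
Suppose that $\tau A^2+\tau\eta(I)=O(1)$, that Assumption F holds, and that $\sup_B\|\Delta(\Theta(B))\|_1\to0$. The supremum is over Hermitian contractions, or over real symmetric ones if $A$ and $X$ are real. Then \textup{(a)} holds.
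\end{corollary}

\begin{proof}
Replace $A$ by $A\one(A^2\le K)$ and $X$ by $\one(\er(I)\le K)\,X\,\one(\ec(I)\le K)$. The left projection is block diagonal, so the hypotheses persist. The matrices $H$ and $\hH$ change by rank $O(N/K)$, and their Stieltjes transforms by $O(1/K)$. So we may assume Assumption V.

The case $B=I$ gives \eqref{eq:ui}, as in Lemma \ref{lem:ui}. The concentration hypothesis passes to $\tX$, so we may assume that $X$ is tame. By Lemma \ref{lem:gauss} the hypothesis holds for $\hX$, hence for $X^t$. Conditioning on $H(t)$ and using (R2) in \eqref{eq:diag}, we get $Q_a^\circ(t)\approx0$ for all $a$. Proposition \ref{prop:interp}(i) completes the proof.
\end{proof}

This contains the asymptotic statement of \cite[Theorem 3.1]{EKW}. There $d$ is fixed, and the concentration constants $R_j$ satisfy $n^{-1}\sum_jR_j\to0$. Their Assumption B1.2 with $\Gamma=0$ bounds $\tau\eta(I)$. Their Assumption B1.1, with $\Gamma$ ranging over projections, gives our concentration hypothesis for projections, and then for symmetric contractions by convexity. For the Gaussian strips, B1.1 with $\Gamma=0$ gives $(\Tr\Sigma_j^2)^{1/2}=O(\min(R_j,1))$, because the $L^1$ and $L^2$ norms of a Gaussian quadratic polynomial are comparable. So Assumption F holds by \eqref{eq:Fd}.

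The Gaussian matrix of \cite{EKW} is required to match $\er$ only on real symmetric matrices. By duality it matches $\ec$ there as well. After the truncation above, \eqref{eq:rec} shows that it has the same $M_k$ as ours. By Lemma \ref{lem:gauss} the two Gaussian models are therefore asymptotically equivalent.

\subsection{Examples}

\subsubsection{Assumption B1 is not necessary}
We adapt the example of Adamczak in \cite{Y15}. Take $d=1$. Each row $i$ chooses a parity at random, and has independent entries $\pm\sqrt{2/N}$ in the columns $j>i$ of that parity. Its other entries are $0$. Then $\eta(I)=(1-1/N)I$, and Remark \ref{rem:marg} gives the semicircle law. But if $\Gamma$ is the projection on the even coordinates, $X_i(\Gamma-z)^{-1}X_i^*$ fluctuates by order $1-i/N$.

\subsubsection{The eighth moment is needed}
Take $d=1$, and give row $i<N$ one nonzero entry $\pm\sqrt{1-i/N}$, in a uniformly chosen column $j>i$. The covariances are as in the previous example, and $X$ is tame by \eqref{eq:JX}. The blocks of $Q_0^\circ(t)$ and $Q_1^\circ(t)$ vanish on the non-Gaussian rows, and the Gaussian rows give a negligible contribution by \eqref{eq:gq}. By Proposition \ref{prop:interp}(iii), the fourth and sixth moments tend to $2$ and $5$. However, two rows in the upper half choose the same column with probability at least $1/N$. So \eqref{eq:c2} fails, and so does the semicircle law.

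\subsubsection{An obstruction specific to growing heights}\label{sec:flip}
For unbounded $d$, one cannot replace $M(z)$ by $I$ in the off-diagonal blocks. Let $\CC^N$ be the sum of two copies of $\CC^d\otimes\CC^d$, with $2d$ strips of height $d$. Let $A=0\oplus F$, where $F(u\otimes v)=v\otimes u$. The last $d$ strips are zero. The first $d$ have rows
\[
\big(\,0\quad O_j(a_j^*\otimes I_d)\,\big),
\]
where the $O_j$ are Haar unitaries and the $a_j$ are uniform unit vectors, all independent. The nonzero entries are uncorrelated with variance $d^{-2}$, so Assumptions V and F hold. Also $M(z)$ is a linear combination of $I\oplus0$, $0\oplus I$ and $A$, with bounded coefficients.

For $i,j\le d$, the $(i,j)$ block of $XX^*$ is $(a_i^*a_j)O_iO_j^*$, so $I\in\cL$. The same block of $XAX^*$ is $O_ia_ja_i^*O_j^*$, which has rank one and norm one. As $\|\er(A)\|=1/d$, the diagonal part of (c) holds for every $z$. But $\ell_{1/2}(A)\to1/2$ and $A=M_1$. So (c) fails, and Gaussian replacement fails with it.

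\subsubsection{Assumption F cannot be removed}
Let $X$ have i.i.d.\ $\mathcal N(0,1/N)$ entries and a fixed number of equal strips. Then (a) is trivial, while (c) fails because $X_1X_1^*$ has a nondegenerate Marchenko--Pastur spectrum. So the range $d=o(N)$ is optimal. In the other direction, let $N$ be even and $d=1$, and let the only nonzero entries be independent signs $X_{2j-1,2j}$. Then $M(z)$ is scalar and $XX^*$ is deterministic, so (c) holds. But $H$ has eigenvalues $\pm1$, so (a) and (b) fail.

\subsubsection{Assumption V cannot be removed}
With an unbounded mean, the non-Gaussian effects can cancel exactly. Let $N=2m$, $d=1$ and $\zeta_k=e^{2\pi\mathrm i(k-1/2)/m}$. The function $a(\zeta)=\mathrm i(\zeta+1)/(\zeta-1)$ is real on the unit circle and has negative imaginary part inside it. Let $A=0\oplus\operatorname{diag}(a(\zeta_k))_{k\le m}$. The nonzero entries of $X$ are
\[
X_{j,m+k}=\sqrt{s(\omega_j,\zeta_k)/m}\;\gamma_{jk},\qquad s(\omega,\zeta)=1+\operatorname{Re}(\omega\bar\zeta),\qquad j,k\le m .
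\]
Here the $\omega_j$ are uniform on the circle and the $\gamma_{jk}$ are standard complex Gaussians, all independent. These entries are uncorrelated with variance $1/m$, so $\eta(I)=I$ and Assumption F holds.

Given the $\omega_j$, the entries of $X$ are independent Gaussians of variance at most $2/m$. By \cite[Theorem 2.8]{BBvH}, which does not restrict $A$, the conditional mean of $(H-z)^{-1}$ is within $O(1/m)$ in norm of the solution of the Dyson equation for these variances. That solution is diagonal, with entries $g(\omega_j)$ and $h(\zeta_k)$, where
\[
g(\omega)=\frac{-1}{z+\int s(\omega,\zeta)h(\zeta)\,d\zeta},\qquad
h(\zeta)=\frac1{a(\zeta)-z-\int s(\omega,\zeta)g(\omega)\,d\omega}.
\]
The integrals are over the empirical measures of the $\zeta_k$ and the $\omega_j$. For $\im z\ge2$ the right sides define a contraction of ratio $1/2$, in the supremum norm, on continuous functions with nonnegative imaginary part. Each iterate started from $0$ depends continuously on the two measures. So in the limit we may take both measures uniform.

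If $h$ extends to a bounded analytic function in the disc, then $\int s(\omega,\zeta)h(\zeta)\,d\zeta=h(0)+\omega h'(0)/2$, and similarly for $g$. These affine functions have nonnegative imaginary part on the circle, hence in the disc. So all iterates, and their limit, are bounded and analytic in the disc. The means of $g$ and $h$ are therefore their values at $0$, which solve
\[
g(0)=-(z+h(0))^{-1},\qquad h(0)=-(\mathrm i+z+g(0))^{-1}.
\]
The same argument with $s\equiv1$ gives the same equations for $\hH$. Thus (a) holds for $\im z\ge2$, and for all $z$ by Vitali's theorem. On the other hand, the lower diagonal entries of $M(z)$ are asymptotically $h_0(\zeta_k)$, where $h_0(\zeta)=(a(\zeta)-z-g(0))^{-1}$. For $j\le m$, the $j$-th diagonal entry of $\Theta(M(z))$ is then $\omega_jh_0'(0)/2+o_P(1)$. Since $h_0'(0)\ne0$, condition (c) fails.

This example uses an unbounded $A$. We have not determined whether a version of Theorem \ref{thm:main} holds when $A=0$ and only $\tau\eta(I)$ is bounded.

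\appendix
\section{Technical results}

\subsection{Sums over block projections}
The use of random signs to force indices to coincide is a known device; compare Pisier \cite{Pis}.

\begin{lemma}\label{lem:proj}
Let $B_0,\dots,B_r$ be random matrices and let $\pi:\{1,\dots,r\}\to\{1,\dots,s\}$ be onto. Put $T_{\mathbf i}=B_0P_{i_{\pi(1)}}B_1\cdots P_{i_{\pi(r)}}B_r$. For $0\le k\le s$ and $p\ge2$,
\[
\Big(\sum_{i_1,\dots,i_k}\Big\|\sum_{i_{k+1},\dots,i_s}T_{\mathbf i}\Big\|_p^p\Big)^{1/p}\le\prod_{l=0}^r\|B_l\|_{(r+1)p}.
\]
\end{lemma}

\begin{proof}
Fix signs $\eps_i^{(u)}$ for $u\le s$ and $i\le n$. Choose signs $\xi_{l,i}$ uniformly at random subject to $\prod_{l\in\pi^{-1}(u)}\xi_{l,i}=\eps_i^{(u)}$ for all $u,i$. Put $\Xi_l=\sum_i\xi_{l,i}P_i$. The product of the $\xi_{l,i}$ over a nonempty proper subset of $\pi^{-1}(u)$ has mean zero. Hence
\[
\E_\xi\big(B_0\Xi_1B_1\cdots\Xi_rB_r\big)=\sum_{\mathbf i}\eps_{i_1}^{(1)}\cdots\eps_{i_s}^{(s)}T_{\mathbf i}.
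\]
The $\Xi_l$ are unitary, so by H\"older's inequality this matrix has $p$-norm at most $\prod_l\|B_l\|_{(r+1)p}$. Set $\eps_i^{(u)}=1$ for $u>k$, and average the $p$-th power of the norm over the other signs. The claim follows by repeated use of the Clarkson--McCarthy inequality $\|Y\|_p^p+\|Z\|_p^p\le\frac12(\|Y+Z\|_p^p+\|Y-Z\|_p^p)$.
\end{proof}

\subsection{On matrix martingales}
Let $Z_j$ be matrix martingale differences for a filtration $\mathcal F_j$, and write $\E_{<j}=\E(\cdot\mid\mathcal F_{j-1})$. The noncommutative Burkholder inequality of Junge and Xu \cite{JX} states that, for $2\le p<\infty$,
\begin{equation}\label{eq:JX}
\Big\|\sum_jZ_j\Big\|_p^p\le c_p\Big(\sum_j\|Z_j\|_p^p+\Big\|\sum_j\E_{<j}Z_jZ_j^*\Big\|_{p/2}^{p/2}+\Big\|\sum_j\E_{<j}Z_j^*Z_j\Big\|_{p/2}^{p/2}\Big),
\end{equation}
where $c_p$ depends only on $p$. A centered Gaussian matrix $G$ is a normalized sum of arbitrarily many independent copies of itself. This yields the noncommutative Khintchine inequality
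\begin{equation}\label{eq:khin}
\|G\|_p^p\le c_p\big(\|\E GG^*\|_{p/2}^{p/2}+\|\E G^*G\|_{p/2}^{p/2}\big),\qquad p>2 .
\end{equation}

\begin{lemma}\label{lem:ros}
Let $\mathcal F_j$ be generated by $X',X_1,\dots,X_j$. Let $R=(R_j)$ be matrix functions of $(X,X')$ with finite fourth moments, and put $Z_j=\E(R_j\mid\mathcal F_j)-\E_{<j}R_j$. Then
\[
\Big\|\sum_jZ_j\Big\|_4^4\le4c_4\Big(\sum_j\|R_j\|_4^4+\cV(R)^2+\cV(R^*)^2\Big)+12c_4\sum_j\|R_j\|_4^4,
\]
where $\cV(R)=\min\big(\|\sum_jR_jR_j^*\|_2,\ \|\sum_j\E_j(R_jR_j^*)\|_2\big)$.
\end{lemma}

\begin{proof}
We have $\|Z_j\|_4\le2\|R_j\|_4$. Let $a_j$ be $R_jR_j^*$ for all $j$, or $\E_j(R_jR_j^*)$ for all $j$. In both cases $\E_{<j}Z_jZ_j^*\le b_j:=\E_{<j}a_j$. As the $a_j$ and $b_j$ are positive semidefinite,
\[
\Big\|\sum_jb_j\Big\|_2^2\le2\sum_{i\le j}\E\tau(b_ib_j)=2\sum_{i\le j}\E\tau(b_ia_j)\le2\Big\|\sum_jb_j\Big\|_2\Big\|\sum_ja_j\Big\|_2 .
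\]
Hence $\|\sum_j\E_{<j}Z_jZ_j^*\|_2\le2\cV(R)$. The same holds for the adjoints, and \eqref{eq:JX} with $p=4$ gives the result.
\end{proof}

\end{document}
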